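\documentclass[11pt,leqno]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\gR}{\mathscr R}
\newcommand{\hR}{\hat{\mathscr R}}
\newcommand{\cS}{\mathcal S}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ze}{\zeta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ti}{\tilde}
\newcommand{\dd}{\mathrm d}
\newcommand{\dfs}{d.f.s.}

\title{Nonlinear operations on resurgent series\\ by splitting of paths}
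\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kamimoto and Sauzin on
the substitution of resurgent series into convergent power series, including
their description of the singularities and their estimates for iterated
convolutions. It rests on an explicit rule for sharing a path between two
factors, which can be repeated any number of times without loss.
\end{abstract}

\section{Introduction}\label{sec:intro}

This note is concerned with nonlinear operations in the space $\gR$ of
resurgent formal series. We prove by an elementary method the theorems on this
subject that Kamimoto and Sauzin announced in \cite{KS1} and established in
\cite{KS2}.

The Borel transform of $\ti\ph=\sum_{j\ge0}\ph_jz^j\in\C[[z]]$, its constant
term being set aside, is
\[
\hat\ph(\ze):=\sum_{j\ge1}\ph_j\frac{\ze^{j-1}}{(j-1)!}.
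\]
The series $\ti\ph$ is \emph{resurgent}, written $\ti\ph\in\gR$, when $\hat\ph$
belongs to the following space.

\begin{dfn}\label{def:endless}
The space $\hR$ of \emph{endlessly continuable} functions consists of the germs
$f\in\C\{\ze\}$ with this property: to each $L>0$ there corresponds a finite set
$F_L\subset\C$ such that $f$ has an analytic continuation along all Lipschitz
paths which start at $0$, are shorter than $L$, and avoid $F_L$ at positive
times.
\end{dfn}

Resurgent functions are due to \'Ecalle \cite{E}. The definition above is that
of \cite{KS1}, a variant of the one of Candelpergher, Nosmas and Pham
\cite{CNP}.

If $F=\sum_{k\in\N^r}c_k\,w_1^{k_1}\cdots w_r^{k_r}$ and the series
$\ti\ph_1,\dots,\ti\ph_r$ have no constant term, then
\begin{equation}\label{eq:subst}
F(\ti\ph_1,\dots,\ti\ph_r):=\sum_{k\in\N^r}c_k\,\ti\ph_1^{k_1}\cdots\ti\ph_r^{k_r}
\end{equation}
is a well-defined formal series. The main result is Theorem~1.2 of \cite{KS1}:

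\begin{thm}\label{thm:main}
If $r\ge1$, $F\in\C\{w_1,\dots,w_r\}$, and $\ti\ph_1,\dots,\ti\ph_r\in\gR$ have
no constant term, then $F(\ti\ph_1,\dots,\ti\ph_r)\in\gR$.
\end{thm}

The Borel transform turns the product of two series without constant term into
the convolution
\[
(f*g)(\ze)=\int_0^\ze f(\xi)\,g(\ze-\xi)\,\dd\xi\qquad(|\ze|\text{ small}).
\]
To sum \eqref{eq:subst}, one must therefore continue a convolution of $n$ factors
along a path $\ga$ and bound it by $c^n/n!$. The difficulty is uniformity in
$n$. To continue $f*g$ along $\ga$, one continues $f$ and $g$ along paths which
may pass closer to the singularities than $\ga$ does, and this loss seems to be
incurred again with each new factor.

\begin{rem}\label{rem:earlier}
The continuation of $f*g$ by deformation of the contour goes back to \'Ecalle's
symmetrically contractile paths \cite{E}. Sauzin \cite{S1} produced such contours
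with a vector field which divides the velocity of $\ga$ between the two factors,
with weights that vanish at the singularities. The product of two endlessly
continuable functions is treated by Delabaere and Ou \cite{DO}, and by Nikolaev
\cite{N} in an intrinsic setting.

Bounds for $n$ factors were obtained in \cite{S2} for singularities lying in a
closed discrete semigroup, in \cite{KS1,KS2} in general, and in \cite{K} for
nested convolutions. These proofs avoid the repeated loss by handling all the
factors at once. They transport a simplex by a Lipschitz flow in a product of
Riemann surfaces, express the continuation by an integration current, and
estimate the distance to the singularities and the Jacobian determinant along
the flow.
\end{rem}

We work with two factors only, and measure a path by a single integer: the
number $N$ of arcs into which it must be cut so that each arc is at most half as
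long as the distance from its starting point to the singularities. Such a path
can be written $\ga=\alpha_s+\beta_s$, $s\in[0,1]$, by sharing each arc between
$\alpha_s$ and $\beta_s$, in such a way that \emph{$N$ arcs are again enough for
$\alpha_s$ and for $\beta_s$}. Nothing is lost, so the bound for $n$ factors
follows by induction on $n$. As the sharing involves only $N$ coefficients, the
continuation of $f*g$ is given by the identity theorem in $\C^N$. No Riemann
surface, differential equation, current or determinant is needed.

The sharing rule is a discrete counterpart of the vector field of \cite{S1}. The
use of length as an extra coordinate comes from \cite{KS1,KS2}, and the
subadditivity \eqref{eq:subadd} is a form of \cite[Lemma~5.2]{K}. We also follow
\cite{S2,KS1,KS2} in the two routine reductions of Sections~\ref{sec:pfprp}
and~\ref{sec:est}. No result of these papers is assumed, not even the stability
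of $\hR$ under convolution.

The note is organized as follows. Section~\ref{sec:dfs} recalls discrete filtered
sets and states Theorem~\ref{thm:refined}, the form of the main result which
locates the singularities. Section~\ref{sec:est} states the estimate for $n$
factors, Theorem~\ref{thm:est}, and derives Theorem~\ref{thm:refined} from it.
Section~\ref{sec:split}, which contains the new argument, proves
Theorem~\ref{thm:est}.

\section{Discrete filtered sets and $\Om$-continuability}\label{sec:dfs}

\subsection{Allowed paths and $\Om$-continuable functions}

Let $\Pi$ be the set of Lipschitz paths $\ga\colon[0,T]\to\C$ with $\ga(0)=0$,
where $T\ge0$ may depend on $\ga$. We write $L(\ga)$ for the length, $\ga_{|t}$
for the restriction to $[0,t]$, and
\[
\ti\ga(t):=\bigl(L(\ga_{|t}),\ga(t)\bigr)\in\R\times\C .
\]
If $f\in\C\{\ze\}$ can be continued along $\ga$, we denote by $f_t$ the germ
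obtained at time $t$, and by $f[\ga]:=f_T(\ga(T))$ the final value. By
compactness, there is then an $\eps>0$ such that every $f_t$ is holomorphic in
the open disc $D(\ga(t),\eps)$. We shall use the following standard fact, valid
for any such $\eps$:
\begin{equation}\label{eq:stab}
\begin{minipage}{0.85\linewidth}
if $\ga^*\in\Pi$ is defined on $[0,T]$ and $|\ga^*-\ga|<\eps$ everywhere, then $f$
can be continued along $\ga^*$, and the germ obtained at time $t$ is that of
$f_t$ at $\ga^*(t)$.
\end{minipage}
\end{equation}
Indeed, for $t'$ near $t$, the functions $f_{t'}$ and $f_t$ agree on the
intersection of their discs, which contains $\ga^*(t')$.

\begin{dfn}[\cite{CNP,DO,KS1}]
A \emph{discrete filtered set} (\dfs) is a nondecreasing family
$\Om=(\Om_\la)_{\la\ge0}$ of finite subsets of $\C$, with $\Om_\de=\emptyset$ for
some $\de>0$. Put
\[
\cS_\Om:=\{(\la,\om)\in\R\times\C\mid\la\ge0,\ \om\in\Om_\la\}.
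\]
A path $\ga\in\Pi$ is \emph{$\Om$-allowed} if $\ti\ga$ avoids the closure of
$\cS_\Om$. The space $\hR_\Om$ of \emph{$\Om$-continuable functions} consists of
the germs which can be continued along all $\Om$-allowed paths. The space of
\emph{$\Om$-resurgent series} is
$\gR_\Om:=\{\ti\ph\in\C[[z]]\mid\hat\ph\in\hR_\Om\}$.
\end{dfn}

Clearly $\hR_\Om$ is stable under differentiation, and $\cS_\Om\subset\cS_{\Om'}$
implies $\hR_\Om\subset\hR_{\Om'}$. The link with Definition~\ref{def:endless},
proved in Section~\ref{sec:pfprp}, is:

\begin{prp}\label{prp:union}
The space $\hR$ is the union of the spaces $\hR_\Om$ over all \dfs\ $\Om$.
\end{prp}

\subsection{Sums, and the refined form of the main result}

The \emph{sum} of two \dfs\ $\Om$ and $\Om'$ is the \dfs\ $\Om*\Om'$ determined by
\begin{equation}\label{eq:sum}
\cS_{\Om*\Om'}=\cS_\Om\cup\cS_{\Om'}\cup(\cS_\Om+\cS_{\Om'}).
\end{equation}
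This law is commutative and associative, and its unit is the trivial \dfs, all of
whose sets are empty. If $\Om_\de=\Om'_\de=\emptyset$, then
$(\Om*\Om')_\de=\emptyset$. Let $\Om^{*n}$ be the sum of $n$ copies of $\Om$, and
let $\Om^{*\infty}_\la:=\bigcup_{n\ge1}\Om^{*n}_\la$. If $\Om_\de=\emptyset$, the
points of $\cS_\Om$ have first coordinate $>\de$, so this union is stationary for
$n\ge\la/\de$. Hence $\Om^{*\infty}$ is a \dfs, and $\Om^{*\infty}_\de=\emptyset$.

By Proposition~\ref{prp:union}, Theorem~\ref{thm:main} is contained in the
following statement, which is Theorem~2.11 of \cite{KS1}.

\begin{thm}\label{thm:refined}
Let $\Om^{(1)},\dots,\Om^{(r)}$ be \dfs\ and let
$\Om^*:=(\Om^{(1)}*\dots*\Om^{(r)})^{*\infty}$. If $F\in\C\{w_1,\dots,w_r\}$ and
the series $\ti\ph_i\in\gR_{\Om^{(i)}}$ have no constant term, then
$F(\ti\ph_1,\dots,\ti\ph_r)\in\gR_{\Om^*}$.
\end{thm}

\subsection{Proof of Proposition~\ref{prp:union}}\label{sec:pfprp}

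A path of $\Pi$ which is shorter than $L$ and avoids $\Om_L$ at positive times is
$\Om$-allowed. So $\hR_\Om\subset\hR$, with $F_L=\Om_L$.

Conversely, let $f\in\hR$, and let $\rho>0$ be smaller than its radius of
convergence. Put $\Om_\la:=\emptyset$ for $\la\le\rho$ and
$\Om_\la:=F_1\cup\dots\cup F_{\lfloor\la\rfloor+1}$ for $\la>\rho$. Suppose that
$f$ cannot be continued along some $\Om$-allowed path $\ga$, and let $t_1$ be the
least $t$ such that it cannot be continued along $\ga_{|t}$. Then
$\la:=L(\ga_{|t_1})>\rho$, hence $\ga(t_1)\notin F_m$ for
$m:=\lfloor\la\rfloor+1$. Choose $t_0\in(0,t_1)$ such that $\ga([t_0,t_1])$
avoids $F_m$.

Inscribe a fine polygon in $\ga_{|t_0}$ and move its inner vertices slightly into
general position. This gives a path $\ga^*$ with the same endpoints, arbitrarily
close to $\ga_{|t_0}$, which avoids $F_m$ at positive times and has length
$<L(\ga_{|t_0})+m-\la$. By \eqref{eq:stab}, $\ga^*$ and $\ga_{|t_0}$ lead to the
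same germ. The path $\ga^*$ followed by $\ga|_{[t_0,t_1]}$ is shorter than $m$
and avoids $F_m$ at positive times, so $f$ can be continued along it. Thus $f$
can be continued along $\ga_{|t_1}$, a contradiction.\qed

\section{Seminorms on $\hR_\Om$ -- the estimate for $n$ factors}\label{sec:est}

\begin{nota}
Let $\de,L>0$ with $\Om_\de=\emptyset$. We denote by $\Pi_\Om^{\de,L}$ the set of
$\ga\in\Pi$ such that $L(\ga)\le L$ and $\ti\ga$ stays at Euclidean distance
$\ge\de$ from $\cS_\Om$. For $f\in\hR_\Om$ we put
\[
\|f\|_\Om^{\de,L}:=\sup\bigl\{\,|f[\ga]|\ \bigm|\ \ga\in\Pi_\Om^{\de,L}\bigr\}.
\]
\end{nota}

Every $\Om$-allowed path belongs to some $\Pi_\Om^{\de,L}$. In \cite{KS1} the
same quantity is written as a supremum over $K_\Om^{\de,L}$, the set of endpoints
of the lifts of these paths to a Riemann surface.

\begin{lmm}\label{lem:disc}
Let $f\in\hR_\Om$. Along any $\ga\in\Pi_\Om^{\de,L}$, each germ $f_t$ is
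holomorphic in $D(\ga(t),\de/2)$, and is bounded there by
$\|f\|_\Om^{\de/4,L+\de}$. Moreover $\|f\|_\Om^{\de,L}<\infty$.
\end{lmm}

\begin{proof}
Prolonging $\ga_{|t}$ by a segment shorter than $\de/2$ moves $\ti\ga$ by less
than $\de/\sqrt2$, so it gives a path of $\Pi_\Om^{\de/4,L+\de}$. The first
assertion follows, because a power series has a singular point on its circle of
convergence.

Parametrized on $[0,1]$ at constant speed, the paths of $\Pi_\Om^{\de,L}$ are
$L$-Lipschitz. By the Arzel\`a--Ascoli theorem, finitely many of them approximate
all the others within $\de/4$. By \eqref{eq:stab}, each $f[\ga]$ is then a value
taken by one of finitely many holomorphic functions on a compact disc.
\end{proof}

\begin{thm}\label{thm:est}
Given $\de,L>0$, put
\[
N:=\lceil 3L/\de\rceil,\qquad c:=3^NL,\qquad \de':=2^{-N}\de .
\]
Let $n\ge1$, let $\Om^{(1)},\dots,\Om^{(n)}$ be \dfs\ with
$\Om^{(i)}_\de=\emptyset$, and let $f_i\in\hR_{\Om^{(i)}}$. Then
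$1*f_1*\dots*f_n\in\hR_\Sigma$ for $\Sigma:=\Om^{(1)}*\dots*\Om^{(n)}$, and
\[
\|1*f_1*\dots*f_n\|_\Sigma^{\de,L}\le\frac{c^n}{n!}\,
\sup_{\substack{L_1,\dots,L_n>0\\ L_1+\dots+L_n=L}}\
\prod_{i=1}^n\|f_i\|_{\Om^{(i)}}^{\de',L_i}.
\]
\end{thm}

Taking all the $\Om^{(i)}$ equal gives Theorem~3.5 of \cite{KS1}, with constants
which depend only on $\de$ and $L$.

\begin{proof}[Theorem~\ref{thm:est} implies Theorem~\ref{thm:refined}]
Let $\Om:=\Om^{(1)}*\dots*\Om^{(r)}$, so that $\hat\ph_i\in\hR_\Om$ for all $i$.
With the notation \eqref{eq:subst} and $|k|:=k_1+\dots+k_r$, choose $C,\Lambda>0$
such that $|c_k|\le C\Lambda^{|k|}$. For $k\ne0$, put
$g_k:=c_k\,1*\hat\ph_1^{*k_1}*\dots*\hat\ph_r^{*k_r}$.

Let $\de,L>0$ with $\Om_\de=\emptyset$, and $M:=\max_i\|\hat\ph_i\|_\Om^{\de',L}$.
As $\cS_{\Om^{*n}}\subset\cS_{\Om^*}$ for every $n$, Theorem~\ref{thm:est} gives
$g_k\in\hR_{\Om^*}$ and
\[
\sum_{k\ne0}\|g_k\|_{\Om^*}^{\de,L}
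\le C\sum_{n\ge1}r^n\,\frac{(c\Lambda M)^n}{n!}<\infty .
\]
This holds for all such $\de$ and $L$. So, by Lemma~\ref{lem:disc}, along any
$\Om^*$-allowed path $\ga$ the continuations of the $g_k$ form normally
convergent series on discs of fixed radius centred at the points $\ga(t)$. Their
sums continue $g:=\sum g_k$ along $\ga$, hence $g\in\hR_{\Om^*}$. The Taylor
series of $g'$ at $0$ is the Borel transform of \eqref{eq:subst}, and
$g'\in\hR_{\Om^*}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:est} -- splitting of tame paths}\label{sec:split}

\subsection{Preliminaries}

We fix $\de>0$ and consider only \dfs\ with $\Om_\de=\emptyset$. We equip
$\R\times\C$ with the norm $\|(\la,\ze)\|:=\max\{|\la|,|\ze|\}$, so that
$\|\ti\ga(t')-\ti\ga(t)\|$ is the length of $\ga$ between the times $t$ and $t'$.
Put
\[
\eta_\Om(v):=\min\Bigl\{\de,\ \inf_{w\in\cS_\Om}\|v-w\|\Bigr\},
\qquad v\in\R\times\C .
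\]
This function is $1$-Lipschitz and $\eta_\Om(0)=\de$. By \eqref{eq:sum},
\begin{equation}\label{eq:subadd}
\eta_{\Om*\Om'}\le\min\{\eta_\Om,\eta_{\Om'}\},\qquad
\eta_{\Om*\Om'}(v+v')\le\eta_\Om(v)+\eta_{\Om'}(v').
\end{equation}

\begin{dfn}
Let $N\ge1$. A path $\ga\colon[0,T]\to\C$ of $\Pi$ is \emph{$N$-tame for $\Om$}
if there is a subdivision $0=t_0\le\dots\le t_N=T$ such that
\[
L\bigl(\ga|_{[t_{j-1},t_j]}\bigr)\le\tfrac12\,\eta_\Om\bigl(\ti\ga(t_{j-1})\bigr)
\qquad(1\le j\le N).
\]
\end{dfn}

\begin{lmm}\label{lem:tame}
\begin{enumerate}[\rm(i)]
\item If $\ga$ is $N$-tame for $\Om$, then $\eta_\Om\circ\ti\ga\ge2^{-N}\de$.
Hence $\ga\in\Pi_\Om^{2^{-N}\de,L}$ for every positive $L\ge L(\ga)$.
\item Every $\Om$-allowed path is $N$-tame for $\Om$ for some $N$. For the paths
of $\Pi_\Om^{\de,L}$ one can take $N=\lceil3L/\de\rceil$.
\end{enumerate}
\end{lmm}

\begin{proof}
(i) Along each arc of the subdivision, the $1$-Lipschitz function $\eta_\Om$ keeps
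at least half of its initial value.

(ii) On an allowed path, $\eta_\Om\circ\ti\ga$ has a minimum $m>0$, and it
suffices to cut $\ga$ into $N\ge2L(\ga)/m$ arcs of equal length. If
$\ga\in\Pi_\Om^{\de,L}$, then $m\ge\de/\sqrt2>2\de/3$.
\end{proof}

\subsection{Splitting a tame path}

Let $\ga\colon[0,T]\to\C$ be $N$-tame for $\Om*\Om'$, with subdivision $(t_j)$
and length $\ell$. Write $\ga=\ga_1+\dots+\ga_N$, where
\[
\ga_j(t):=\ga(\min\{t,t_j\})-\ga(\min\{t,t_{j-1}\})
\]
moves only during $[t_{j-1},t_j]$. Given functions
$\theta_1,\dots,\theta_N\colon[0,1]\to[0,1]$, we define, for $s\in[0,1]$, two
paths of $\Pi$:
\[
\alpha_s:=\sum_{j=1}^N\theta_j(s)\,\ga_j,\qquad
\beta_s:=\sum_{j=1}^N\bigl(1-\theta_j(s)\bigr)\,\ga_j .
\]
Thus $\alpha_s$ receives the fraction $\theta_j(s)$ of the $j$th arc of $\ga$, and
$\beta_s$ receives the rest. In particular $\alpha_s+\beta_s=\ga$ and
$L(\alpha_s)+L(\beta_s)=\ell$.

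\begin{prp}\label{prp:split}
There exist Lipschitz functions $\theta_j\colon[0,1]\to[0,1]$, with
$\theta_j(0)=0$ and $\theta_j(1)=1$, such that
\begin{enumerate}[\rm(a)]
\item for all $s$, $\alpha_s$ is $N$-tame for $\Om$ and $\beta_s$ is $N$-tame for
$\Om'$;
\item for all $s$, $L(\alpha_s)\ge2^{-N}s\,\ell$;
\item the map $s\mapsto\alpha_s(T)$ is $(3/2)^N\ell$-Lipschitz.
\end{enumerate}
\end{prp}

\begin{proof}
Put $w_j:=\ti\ga(t_j)$, and let $\ell_j:=\|w_j-w_{j-1}\|$ be the length of the
$j$th arc. Whatever the choice of the $\theta_i$, we have
\[
\ti\alpha_s(t_j)=v_j(s):=\sum_{i\le j}\theta_i(s)\,(w_i-w_{i-1}),\qquad
\ti\beta_s(t_j)=w_j-v_j(s).
\]
Suppose that $\theta_1,\dots,\theta_{j-1}$ have been constructed, so that
$v_{j-1}$ is known, with $v_{j-1}(0)=0$ and $v_{j-1}(1)=w_{j-1}$. Put
\[
R_j:=\eta_{\Om*\Om'}(w_{j-1}),\qquad
p_j(s):=\frac{\eta_\Om\bigl(v_{j-1}(s)\bigr)}{R_j},\qquad
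q_j(s):=\frac{\eta_{\Om'}\bigl(w_{j-1}-v_{j-1}(s)\bigr)}{R_j}.
\]
Here $0<R_j\le\de$ and $\ell_j\le R_j/2$, since $\ga$ is tame. By
\eqref{eq:subadd},
\[
p_j+q_j\ge1,\qquad q_j(0)\ge1,\qquad p_j(1)\ge1 .
\]
Let $\theta_j(s)$ be the point of the nonempty interval $[1-q_j(s),p_j(s)]$ which
is nearest to $s$:
\begin{equation}\label{eq:theta}
\theta_j(s):=\max\bigl\{1-q_j(s),\ \min\{s,p_j(s)\}\bigr\}.
\end{equation}
This function is Lipschitz, takes its values in $[0,1]$, and satisfies
$\theta_j(0)=0$ and $\theta_j(1)=1$.

(a) Since $\theta_j\le p_j$ and $1-\theta_j\le q_j$, the lengths of the $j$th arcs
of $\alpha_s$ and $\beta_s$ satisfy
\[
\theta_j(s)\,\ell_j\le\tfrac12\,\eta_\Om\bigl(\ti\alpha_s(t_{j-1})\bigr),\qquad
\bigl(1-\theta_j(s)\bigr)\ell_j\le\tfrac12\,\eta_{\Om'}\bigl(\ti\beta_s(t_{j-1})\bigr).
\]

(b) By (a) and Lemma~\ref{lem:tame}(i), $p_j\ge2^{-N}\de/R_j\ge2^{-N}$. Hence
$\theta_j(s)\ge\min\{s,2^{-N}\}\ge2^{-N}s$ for every $j$.

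(c) Let $K_j$ be the Lipschitz constant of $v_j$, so that $K_0=0$. By
\eqref{eq:theta}, the Lipschitz constant of $\theta_j$ is at most
$\max\{1,K_{j-1}/R_j\}$. Therefore
\[
K_j\le K_{j-1}+\ell_j\max\{1,K_{j-1}/R_j\}\le\tfrac32K_{j-1}+\ell_j ,
\]
and $K_N\le(3/2)^N\ell$. Finally, $\alpha_s(T)$ is the second component of
$v_N(s)$.
\end{proof}

\begin{prp}\label{prp:formula}
Let $f\in\hR_\Om$ and $g\in\hR_{\Om'}$, and let $\ga,\alpha_s,\beta_s$ be as in
Proposition~\ref{prp:split}. Then $f*g$ can be continued along $\ga$, and
\begin{equation}\label{eq:formula}
(f*g)[\ga]=\int_0^1f[\alpha_s]\;g[\beta_s]\;\partial_s\alpha_s(T)\,\dd s .
\end{equation}
In particular, by Lemma~\ref{lem:tame}{\rm(ii)}, $f*g\in\hR_{\Om*\Om'}$.
\end{prp}

\begin{proof}
Let $f_{s,t}$ and $g_{s,t}$ be the germs obtained at time $t$ along $\alpha_s$ and
$\beta_s$. By Lemmas~\ref{lem:tame}(i) and~\ref{lem:disc}, they are holomorphic
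in the discs of radius $\eps:=2^{-N-1}\de$ centred at $\alpha_s(t)$ and
$\beta_s(t)$.

We regard the $N$ arcs as independent variables. Consider the path
$\vec\ga:=(\ga_1,\dots,\ga_N)$ in $\C^N$, the balls
$B_t:=\{u\in\C^N\mid\sum_j|u_j-\ga_j(t)|<\eps\}$, and the linear forms
\[
\sigma(u):=\sum_ju_j,\qquad a_s(u):=\sum_j\theta_j(s)\,u_j,\qquad
b_s:=\sigma-a_s .
\]
These forms send $\vec\ga$ to $\ga$, $\alpha_s$ and $\beta_s$, and their
coefficients lie in $[0,1]$. So we may define
\[
H_t(u):=\int_0^1f_{s,t}\bigl(a_s(u)\bigr)\,g_{s,t}\bigl(b_s(u)\bigr)\,
\partial_sa_s(u)\,\dd s,\qquad u\in B_t .
\]
The paths $\alpha_s$ and $\beta_s$ depend continuously on $s$ in the uniform norm.
By \eqref{eq:stab}, the first two factors of the integrand are thus continuous in
$(s,u)$. The $\theta_j'$ are bounded, hence $H_t$ is holomorphic in $B_t$.

If the length of $\ga$ between $t$ and $t'$ is less than $\eps$, the same is true
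of all the paths $\alpha_s$ and $\beta_s$. Then $f_{s,t'}$ agrees with $f_{s,t}$,
and $g_{s,t'}$ with $g_{s,t}$, on the intersections of their discs. So
$H_{t'}=H_t$ on $B_t\cap B_{t'}$, which contains $\vec\ga(t')$. In other words,
$(H_t)$ is an analytic continuation of $H_0$ along $\vec\ga$.

For $u\in B_0$ and $\ze:=\sigma(u)$, the Lipschitz path $s\mapsto a_s(u)$ goes
from $0$ to $\ze$ in the convex set $D(0,\eps)\cap D(\ze,\eps)$, on which
$\xi\mapsto f(\xi)g(\ze-\xi)$ is holomorphic. By Cauchy's theorem,
\[
H_0=(f*g)\circ\sigma .
\]
Thus the partial derivatives $\partial H_0/\partial u_1,\dots,\partial
H_0/\partial u_N$ are all equal, and by the identity theorem so are those of
every $H_t$. As $B_t$ is convex, $H_t=h_t\circ\sigma$ with $h_t$ holomorphic in
$\sigma(B_t)=D(\ga(t),\eps)$. Since $\sigma$ is an open map, $(h_t)$ is an
analytic continuation of $f*g$ along $\ga$. Formula \eqref{eq:formula} is the
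equality $h_T(\ga(T))=H_T(\vec\ga(T))$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:est}}

Put $G_0:=1$ and $G_k:=f_k*G_{k-1}$. Let $\Sigma^{(0)}$ be the trivial \dfs\ and
$\Sigma^{(k)}:=\Om^{(k)}*\Sigma^{(k-1)}$. By Proposition~\ref{prp:formula},
$G_k\in\hR_{\Sigma^{(k)}}$ for all $k\le n$. With $N$ and $\de'$ as in the
theorem, define, for $\ell\ge0$,
\[
P_0(\ell):=1,\qquad
P_k(\ell):=\sup_{\substack{L_1,\dots,L_k>0\\ L_1+\dots+L_k\le\ell}}\
\prod_{i=1}^k\|f_i\|_{\Om^{(i)}}^{\de',L_i}\quad(1\le k\le n),
\]
an empty supremum being $0$. We show by induction on $k$ that
\begin{equation}\label{eq:induction}
|G_k[\ga]|\le\frac{(3^N\ell)^k}{k!}\,P_k(\ell)
\qquad\text{if $\ga$ is $N$-tame for $\Sigma^{(k)}$ and has length $\ell$.}
\end{equation}
This is clear if $k=0$. It is also clear if $k\ge1$ and $\ell=0$, because
$G_k(0)=0$.

Let $k\ge1$ and $\ell>0$, and split $\ga$ by Proposition~\ref{prp:split} with
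$\Om=\Om^{(k)}$ and $\Om'=\Sigma^{(k-1)}$. For $s>0$, property (b) gives
$L(\alpha_s)>0$ and $L(\beta_s)\le(1-2^{-N}s)\ell$. By (a),
Lemma~\ref{lem:tame}(i) applies to $\alpha_s$ and the induction hypothesis
applies to $\beta_s$, with the same $N$. Hence
\begin{align*}
\bigl|f_k[\alpha_s]\,G_{k-1}[\beta_s]\bigr|
&\le\|f_k\|_{\Om^{(k)}}^{\de',L(\alpha_s)}\,
\frac{\bigl(3^NL(\beta_s)\bigr)^{k-1}}{(k-1)!}\,P_{k-1}\bigl(L(\beta_s)\bigr)\\
&\le\frac{(3^N\ell)^{k-1}}{(k-1)!}\,(1-2^{-N}s)^{k-1}\,P_k(\ell).
\end{align*}
We insert this in \eqref{eq:formula} and use (c). Since
\[
(3/2)^N\ell\int_0^1(1-2^{-N}s)^{k-1}\,\dd s
\le(3/2)^N\ell\cdot\frac{2^N}{k}=\frac{3^N\ell}{k},
\]
we obtain \eqref{eq:induction}.

By Lemma~\ref{lem:tame}(ii), every path of $\Pi_\Sigma^{\de,L}$ is $N$-tame for
$\Sigma=\Sigma^{(n)}$. So \eqref{eq:induction} gives
$\|G_n\|_\Sigma^{\de,L}\le\frac{c^n}{n!}P_n(L)$. The seminorms are nondecreasing
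in $L_i$, hence $P_n(L)$ is the supremum which appears in
Theorem~\ref{thm:est}. This proves that theorem, and with it
Theorems~\ref{thm:refined} and~\ref{thm:main}.\qed

\end{document}
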